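\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thrm}{Theorem}
\newtheorem{lmm}[thrm]{Lemma}
\newcommand{\C}{\mathcal C}
\newcommand{\Ch}{\widehat{\mathcal C}}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\btr}{btr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Some fusion categories of rank 3 in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fusion rules $y\otimes y\cong\one$, $x\otimes x\cong\one\oplus y\oplus mx$ over an arbitrary algebraically closed field. For $m\le 2$ we find all categories with these rules. In particular the rules of Hagge and Hong ($m=2$) have no realization in characteristic $2$, two in characteristic $3$, and four otherwise. We prove that $m\le2$ whenever $y$ lifts to the Drinfeld center, with no assumption of pivotality or of nonzero global dimension. In characteristic $2$, and in characteristic congruent to $5$ or $7$ modulo $8$, no assumption on $y$ is needed. We also classify all pivotal fusion categories of rank three in characteristics $2$ and $5$.
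\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p\ge0$. In this paper a \emph{tensor category} is a semisimple $k$-linear monoidal category with simple unit, finite dimensional morphism spaces and finitely many simple object types. A \emph{fusion category} is a rigid tensor category. We refer to \cite{EGNO} for background, and write $\dim\C\in k$ for the global dimension.

The fusion rules of rank three which contain a proper nontrivial subring form one family,
\[
R_m:\qquad y\otimes y\cong\one,\qquad x\otimes y\cong y\otimes x\cong x,\qquad x\otimes x\cong\one\oplus y\oplus mx,
\]
with $m\ge 0$. Over $\mathbb C$ this family is understood. The case $m=0$ is due to Tambara and Yamagami \cite{TY}, and $m=1$ is treated in \cite{Si,EGO}. Hagge and Hong \cite{HH} showed that there are four tensor categories with $m=2$, and that these are rigid, spherical and not braided. Ostrik \cite{O} excluded $m\ge3$ in the course of classifying the complex pivotal fusion categories of rank three. Dong, Palcoux and Plessis \cite{DPP} have since determined the fusion rules which occur in rank four, again over $\mathbb C$.

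In positive characteristic the standard tool is the lifting theorem of \cite{ENO,Et}, which applies when $\dim\C\ne0$. Gelaki \cite{Ge} recently used it to classify rank two when $p\equiv3\pmod4$. When $\dim\C=0$ the theorem does not apply, and the Drinfeld center is not semisimple. Ostrik's method, which estimates sums of twists in the center as complex numbers, is then unavailable. This situation occurs already for the rules of \cite{HH}: the two categories that we find in characteristic $3$ have global dimension zero.

We bound $m$ by counting dimensions of eigenspaces instead. The braid group on three strands acts on a space attached to the punctured torus, and a Dehn twist fixes about half of this space. This turns out to be impossible for $m>2$, in any characteristic.

\section{Main theorem and outline}

\begin{thrm}[Main Theorem]\label{main}
Let $k$ be algebraically closed of characteristic $p\ge0$.
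\begin{enumerate}
\item\label{p1} For $m\le2$, the number of tensor categories with fusion rules $R_m$, up to monoidal equivalence, is as follows.
\[
\begin{array}{l|ccc}
 & m=0&m=1&m=2\\ \hline
p=2&0&0&0\\
p=3&2&1&2\\
p\ne2,3&2&3&4
\end{array}
\]
Associativity matrices for $m=2$ are given in Appendix~\ref{app}.
\item\label{p2} The categories in part~\ref{p1} are spherical fusion categories. Those with $m=2$ admit no braiding.
\item\label{p3} Let $\C$ be a fusion category with fusion rules $R_m$, not assumed pivotal. Then $m\le2$, so that $\C$ is one of the categories in part~\ref{p1}, in each of the following cases:
\begin{enumerate}
\item[(a)] $p=2$, or $m$ is odd;
\item[(b)] $y$ admits a half-braiding;
\item[(c)] $\dim\C\ne0$, or $p\equiv5,7\pmod 8$, or $p>m^2/4+2$.
\end{enumerate}
\item\label{p4} Up to monoidal equivalence, exactly $6$ fusion categories of rank three admit a pivotal structure if $p=2$, and exactly $15$ if $p=5$.
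\end{enumerate}
\end{thrm}

For $k=\mathbb C$ and $m=2$, parts~\ref{p1} and~\ref{p2} are the main theorem of \cite{HH}. Most of our work goes into part~\ref{p3}(b), which covers global dimension zero.

One would like part~\ref{p3} to hold unconditionally, and we have not proved this. By the theorem, a counterexample would have $m\ge4$ even, $p\equiv1,3\pmod8$, $p\le m^2/4+2$ and $\dim \C=0$, and $y$ would not lift to its center. We also do not classify the remaining rank three fusion rules when $p\ne0,2,5$.

Section~\ref{prelim} records the pentagon equations and the results that we quote, and proves part~\ref{p3}(a). Section~\ref{tensor} proves part~\ref{p1} by solving the pentagon equations by hand, and Section~\ref{rigid} proves part~\ref{p2}. Section~\ref{central} proves part~\ref{p3}(b). Section~\ref{lift} proves parts~\ref{p3}(c) and~\ref{p4} by lifting.

\section{Preliminaries and notational conventions}\label{prelim}

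We often omit $\otimes$ between objects. Morphisms are composed from right to left, but associativity matrices act on row vectors, as in \cite{HH}.

\subsection{Pentagon equations}
We use the bases and notation of \cite[Section 4]{HH}. The derivation of the equations given there is valid for every $m$ and $k$. After normalization, the scalar associativities equal $1$, except for two signs
\[
g=a^x_{y,x,y}=a^y_{x,y,x},\qquad h=a^{\one}_{y,x,x}=a^y_{y,x,x}.
\]
There remain the invertible $m\times m$ matrices $A=a^x_{x,y,x}$, $B=a^x_{x,x,y}$, $F=a^x_{y,x,x}$, $D=a^{\one}_{x,x,x}$, $E=a^y_{x,x,x}$, and the invertible matrix $\Phi=a^x_{x,x,x}$. The rows and columns of $\Phi$ are indexed by $\one$, $y$ and the pairs $ij$ with $1\le i,j\le m$. We put $\phi=\Phi_{\one,\one}$. One has
\begin{equation}\label{small}
\begin{gathered}
A^2=B^2=F^2=I,\quad FA=gAF,\quad FB=gBF,\quad AB=gBA,\\
FDA=ADB=D,\quad E=DF.
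\end{gathered}
\end{equation}
With $\sigma=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$ and $\kappa=\diag(1,g)$, the equations linear in $\Phi$ are
\begin{equation}\label{linear}
\begin{aligned}
\Phi\,(h\sigma\oplus F\otimes F)&=(\kappa\oplus I\otimes F)\,\Phi,\\
(h\sigma\oplus F\otimes I)\,\Phi\,(\kappa\oplus A\otimes I)&=(I_2\oplus I\otimes A)\,\Phi,\\
(\kappa\oplus A\otimes I)\,\Phi\,(\sigma\oplus B\otimes I)&=\Phi\,(I_2\oplus I\otimes A),\\
(\sigma\oplus B\otimes B)\,\Phi&=\Phi\,(\kappa\oplus I\otimes B).
\end{aligned}
\end{equation}
Let $G=I_2\oplus I\otimes D$, and let $\tau$ exchange the indices $ij$ and $ji$. When $h=1$, the pentagon equation $P^{\one}_{x,x,x,x}$ is
\begin{equation}\label{quad}
\Phi G\Phi=G\tau G.
\end{equation}
Finally, evaluate both sides of $P^x_{x,x,x,x}$ on the basis vector $v^{\one}_{xx}v^x_{x\one}v_i$. Three of the components of the result read as follows, with summation over Greek indices:
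\begin{align}
\textstyle\sum\Phi_{\one,\alpha\beta}\,\Phi_{\beta i,\one}\,D_{\alpha l}&=\phi\,\delta_{il},\label{big1}\\
\textstyle\phi\,\delta_{ij}\Phi_{\one,\one}+\Phi_{\one,y}A_{ij}\Phi_{y,\one}+\sum\Phi_{\one,\alpha\beta}\,\Phi_{\beta i,\gamma j}\,\Phi_{\alpha\gamma,\one}&=0,\label{big2}\\
\textstyle\phi\,\delta_{ij}\Phi_{\one,ln}+\Phi_{\one,y}A_{ij}\Phi_{y,ln}+\sum\Phi_{\one,\alpha\beta}\,\Phi_{\beta i,\gamma j}\,\Phi_{\alpha\gamma,ln}&=\delta_{il}\Phi_{\one,nj}.\label{big3}
\end{align}

\subsection{Quoted results}
\begin{enumerate}
\item[(Q1)] If $p>0$, a fusion category of nonzero global dimension lifts to characteristic zero with the same fusion rules, and tensor functors between such categories lift uniquely up to isomorphism \cite[Theorem 9.3]{ENO}. Two categories with equivalent lifts are equivalent \cite{Et}.
\item[(Q2)] In characteristic zero, the pivotal fusion categories of rank three are: three pointed ones, the three even parts of quantum $\mathfrak{sl}_2$ at a seventh root of unity, and $2$, $3$ and $4$ categories with rules $R_0$, $R_1$ and $R_2$ respectively. See \cite[Theorem 1.1]{O} and the references there.
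\item[(Q3)] A complex fusion category with exactly one noninvertible simple object is spherical \cite{Th}.
\item[(Q4)] In any fusion category, $****$ is monoidally isomorphic to the identity \cite[Corollary 7.19.3]{EGNO}. If $p\ne2$, there is a spherical fusion category $\widetilde\C$ with a tensor functor to $\C$, in which each simple object $X$ of $\C$ has two lifts, of nonzero dimensions $\pm d_X$. Moreover $\dim\C=\sum d_X^2$. See \cite[Remark 3.1]{ENO} and \cite[Section 2.3.2]{Ge}.
\end{enumerate}

\subsection{The sign $g$}
The first lemma proves part~\ref{p3}(a), as well as the row $p=2$ of part~\ref{p1}.

\begin{lmm}\label{sign}
If a tensor category has fusion rules $R_m$, then $p\ne2$. Moreover, either $g=1$ and $m=1$, or $g=-1$ and $m$ is even.
\end{lmm}

\begin{proof}
Since $a^y_{y,y,y}=1$, the object $Q=\one\oplus y$ is a group algebra. Every right $Q$-module is a direct sum of copies of $Q$ and of a module $x\otimes U$, where $U$ is a representation of $\Z/2$. The category acts on these modules from the left, and takes free modules to free modules.

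Suppose $p=2$. The indecomposable modules are $x$ and the free modules $Q$ and $x\otimes Q$. Let $b$ be the number of summands $x$ in the module $x\otimes x$, so that $0\le b\le m$. Counting summands $x$ in $x\otimes(x\otimes x)\cong(x\otimes x)\otimes x$ gives $b^2=2+mb$. This is impossible.

So $p\ne2$, and the simple modules are $Q$, $x^+$ and $x^-$. Twisting the $Q$-action by the sign fixes $Q$, exchanges $x^\pm$, and commutes with the left action. Hence $z=[x^+]-[x^-]$ is an eigenvector for the Grothendieck ring. We have $yz=gz$ and $xz=bz$, where $b\equiv m\pmod2$. The fusion rules give $gb=b$ and $b^2=1+g+mb$. If $g=-1$, then $b=0$, so $m$ is even. If $g=1$, then $b(b-m)=2$, so $m=1$.
\end{proof}

\begin{lmm}\label{ferm}
If $e$ is a half-braiding on $y$, then $e_y=g\cdot 1_{yy}$.
\end{lmm}

\begin{proof}
Choose isomorphisms $u:yx\to x$ and $v:xy\to x$. They satisfy $u(1\otimes v)=g\,v(u\otimes1)$. The morphism $e_x$ is a multiple of $v^{-1}u$, and $e_y$ is a scalar. Naturality of $e$ with respect to $u$ says
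\[
e_x(1\otimes u)=(u\otimes1)(1\otimes e_x)(e_y\otimes1).
\]
Since $(u\otimes1)(1\otimes v^{-1})=g\,v^{-1}u$, this gives $e_yg=1$.
\end{proof}

\section{Proof of Theorem~\ref{main} part~\ref{p1}: tensor category structures}\label{tensor}

Assume $p\ne2$. The case $m=0$ is the theorem of \cite{TY}, which holds over $k$. There is one category for each solution of $2\phi^2=1$, and $h=1$.

\subsection{The case $m=1$}
Here $g=1$, and \eqref{small} gives $A=B=F=\pm1$. If this sign were $+1$, the first equation in \eqref{linear} would make two columns of $\Phi$ proportional. So it is $-1$, and then $\Phi_{11,11}=0$. The upper left $2\times 2$ block of $\Phi$ is therefore nonzero, and the first three equations in \eqref{linear} give $h=1$ and
\[
\Phi=\begin{bmatrix}\phi&\phi&w\\ \phi&\phi&-w\\ u&-u&0\end{bmatrix}.
\]
Rescaling $v_1$, we may take $u=1$. Equation \eqref{big1} gives $wD=\phi$. Equation \eqref{quad} gives $2\phi^2+Dw=1$, $2\phi^2=Dw$ and $2w=D^2$. Thus $\phi=1/2$ and $D^3=1$.

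The scalar $D$ is independent of the bases, and it determines the category. By (Q2) all three values occur over $\mathbb C$. The entries lie in $\Z[e^{2\pi i/3},\frac12]$, so they specialize to solutions over $k$. Hence there is one category for each cube root of unity in $k$.

\subsection{Normalizations for $m=2$}
Now $g=-1$. By \eqref{small} we may choose bases so that
\[
A=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\quad F=\begin{bmatrix}0&1\\1&0\end{bmatrix},\quad B=\begin{bmatrix}0&b\\-b&0\end{bmatrix},\quad D=d\begin{bmatrix}1&b\\1&-b\end{bmatrix},
\]
with $b^2=-1$. Each entry of \eqref{linear} then says that one entry of $\Phi$ is a fourth root of unity times another. Since $p\ne2$, the fourth roots of unity in $k$ are distinct, so the solution of these equations in \cite[Section 4.5]{HH} is valid over $k$. If $h=-1$ the first column of $\Phi$ vanishes. Therefore $h=1$, and
\begin{equation}\label{Phi}
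\Phi=\begin{bmatrix}
\phi&\phi&-wb&w&w&-wb\\
\phi&-\phi&-wb&w&-w&wb\\
u&u&-rb&t&r&-tb\\
u&u&-tb&r&t&-rb\\
u&-u&-rb&t&-r&tb\\
-u&u&tb&-r&t&-rb
\end{bmatrix}.
\end{equation}
As $\Phi$ is invertible, $u\ne0$. Rescaling $v_1$ and $v_2$ together, we take $u=1$.

\subsection{Solutions for $m=2$}
Put $c=\operatorname{tr}D=d(1-b)$. The entries $(\one,\one)$, $(11,\one)$, $(11,12)$ and $(11,21)$ of \eqref{quad} give
\begin{equation}\label{e1}
\begin{aligned}
2\phi^2+4cw&=1,& c(r+t)&=-\phi,\\
2w+c(r+t)^2&=-c^2/2,& 2(t-r)^2&=-bc.
\end{aligned}
\end{equation}
Equation \eqref{big1} gives $2cw=\phi$. Hence $2\phi^2+2\phi=1$, and $\phi$ and $w$ are nonzero. The third equation in \eqref{e1} becomes $(\phi+\phi^2)/c=-c^2/2$, so $c^3=-1$.

Next take \eqref{big2} with $i=j=1$, and \eqref{big3} with $i=l=n=1$ and $j=2$. These give
\begin{equation}\label{e2}
2\phi^2=4wr(1+b),\qquad 2(1+b)\,t\,(t-r)=1.
\end{equation}
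The first of these yields $r=\frac12c(1-b)\phi$, and so $t=\bigl(c^2-\frac12c(1-b)\bigr)\phi$. Dividing the last equation of \eqref{e1} by the second of \eqref{e2} yields $r=\bigl(1-c(1-b)\bigr)t$. Substitute for $r$ and $t$, and use $c^3=-1$. The result is
\[
c^2-c+1=0.
\]
Since $t-r=(c^2-c(1-b))\phi$, the last equation of \eqref{e1} determines $\phi^2$ from $b$ and $c$. Then $\phi=\frac12-\phi^2$ is determined too, and with it every associativity matrix.

There are four pairs $(b,c)$ with $b^2+1=c^2-c+1=0$ if $p\ne3$, and two if $p=3$. Each pair defines a homomorphism $\Z[i,e^{\pi i/3},\frac12]\to k$. The complex solution of \cite{HH} has entries in this ring, and has $(b,c)=(i,e^{\pi i/3})$. It therefore specializes to a solution with any prescribed pair. The specialized $\Phi$ is invertible by \eqref{quad}, as $\det D=c^2$.

\subsection{Inequivalence of the solutions}
An equivalence amounts to a change of bases. This conjugates $D$, $B$, $F$ and $A/a^{\one}_{x,y,x}$ by a common matrix. It therefore preserves $c=\operatorname{tr}D$, and also the scalar $b$ in the relation $B=b\,(A/a^{\one}_{x,y,x})F$. So distinct pairs give inequivalent categories.

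\section{Proof of Theorem~\ref{main} part~\ref{p2}: rigidity, sphericity and braidings}\label{rigid}

In every solution $\phi\ne0$. Hence suitable morphisms $\one\to xx$ and $xx\to\one$ satisfy one zigzag identity. The other zigzag is then a nonzero idempotent of $\End(x)=k$, so it is the identity. Thus $x$ is self-dual, and the category is rigid.

By \cite[Section 8]{HH}, the category is pivotal if the cube of the operator which bends the arms of trivalent vertices is the identity. That operator is the direct sum of $D$ and a $3$-cycle whose entries have product $h=1$. We have seen that $D^3=1$ for $m=1$. For $m=2$ the characteristic polynomial of $D$ is $\lambda^2-c\lambda+c^2$, so $D^3=-c^3=1$. A pivotal category whose simple objects are self-dual is spherical \cite[Section 7]{HH}.

Suppose that $m=2$ and that there is a braiding. The double braiding with $y$ acts on each simple object by a scalar, and these scalars are multiplicative. Since $x$ occurs in $x\otimes x$, the scalar for $x$ is $1$. From $y\otimes x\cong x$ we then find that $y$ has twist $1$ and dimension $1$. So the braiding of $y$ with itself is $1$. By Lemmas~\ref{sign} and~\ref{ferm} it is $-1$, a contradiction.

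\section{Proof of Theorem~\ref{main} part~\ref{p3}(b): bounding the multiplicity}\label{central}

Let $\C$ be a strict fusion category with rules $R_m$, and let $e$ be a half-braiding on $y$. By Lemma~\ref{sign} we may assume that $p\ne2$, $g=-1$ and $m=2n\ge2$. We show that $n=1$.

We use three known constructions: fermion condensation \cite{ALW,BE}, the horizontal trace \cite{BHLZ}, and the modular action on the punctured torus (compare \cite{Ly}). We spell them out in a form which needs no pivotal structure. The decomposition $N=\Sigma\otimes H$ below is modelled on Izumi's analysis of near-group categories \cite{Iz}.

\subsection{Two lemmas in linear algebra}
The first lemma is in the spirit of Scott's inequality \cite{Sc}.

\begin{lmm}\label{half}
Let $S$ and $T$ be invertible operators on a finite dimensional space $U$, and suppose that $S^2=(T^{-1}S)^3=\lambda$ is a scalar different from $1$. Let $T$ fix a subspace $W$ pointwise, and put $\Delta=\dim U-2\dim W$. Then:
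\begin{enumerate}
\item[(i)] $\Delta\ge0$;
\item[(ii)] $T^3+\lambda$ has rank at most $2\Delta$ on $U/W$;
\item[(iii)] $(\det T)^6=\lambda^{\dim U}$.
\end{enumerate}
\end{lmm}

\begin{proof}
Put $Z=T^{-1}S$. Suppose that $w=Sw'$ with $w,w'\in W$. Then $Zw'=w$ and $Zw=\lambda w'$. So $Z^3=\lambda$ gives $w=w'$, and then $w=0$. Thus $w\mapsto\bar w=Sw+W$ embeds $W$ in $U/W$, which proves (i).

Let $K$ be the space of triples $(w_0,w_1,w_2)\in W^3$ with $w_0+Zw_1+Z^2w_2=0$. Its dimension is at least $\dim W-\Delta$, and it is stable under $(w_0,w_1,w_2)\mapsto(\lambda w_2,w_0,w_1)$. On $W$ we have $Z^2=\lambda S^{-1}T=S$. Reducing a triple and its two shifts modulo $W$ therefore gives
\[
\bar w_1=-T\bar w_2,\qquad \bar w_0=-T\bar w_1,\qquad \lambda\bar w_2=-T\bar w_0.
\]
So $\bar w_2$ determines the triple, and $(T^3+\lambda)\bar w_2=0$. Since $\dim U/W=\dim W+\Delta$, this proves (ii). For (iii), note that $\det S=(\det T)^3$.
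\end{proof}

Fix $s\in k$ with $s^2=-1$. If $\rho^4=1$, let $\btr\rho\in\Z[i]$ be the Brauer trace of $\rho$. This is the sum of its eigenvalues after $1,s,-1,-s$ are replaced by $1,i,-1,-i$. A \emph{flip} of $U\otimes U'$ is an operator $a\otimes a'\mapsto\beta'a'\otimes\beta a$, where $\beta:U\to U'$ and $\beta':U'\to U$ are isomorphisms. For example, every anti-automorphism of $\End(U)=U\otimes U^*$ is a flip.

\begin{lmm}\label{flip}
Let $\rho$ be a flip with $\rho^2=P\otimes P'$, where $P^2=1$, $P'^2=1$ and $\btr P=\btr P'=\eta$. Then $\btr\rho=\pm\eta$.
\end{lmm}

\begin{proof}
Identify $U'$ with $U$ by $\beta$, so that $\rho(a\otimes a')=La'\otimes a$ and $\rho^2=L\otimes L$. Then $L=\mu P$ and $P'=\mu^2P$ for a scalar $\mu$. So either $\mu=\pm1$, or $\mu=\pm s$ and $\eta=0$. Computing in an eigenbasis of $L$ gives $\btr\rho=\btr L$.
\end{proof}

\subsection{Condensing $y$}
The square of $(y,e)$ is a half-braiding on $\one$. It is trivial because $x\otimes x$ contains $x$ and $y$. Also $e_y=-1$, by Lemma~\ref{ferm}. We may therefore form the monoidal supercategory $\Ch$ which has the objects of $\C$, with $\Hom_\C(X,Y)$ as even morphisms and $\Hom_\C(yX,Y)$ as odd morphisms. In compositions and tensor products, $y$-strands are moved to the left using $e$ and cancelled in pairs. Then
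\begin{gather*}
(f_1\otimes f_2)(f_1'\otimes f_2')=(-1)^{|f_2||f_1'|}f_1f_1'\otimes f_2f_2',\\
(f_1f_2)^*=(-1)^{|f_1||f_2|}f_2^*f_1^*.
\end{gather*}
From now on all morphism spaces are taken in $\Ch$.

There is an odd isomorphism $y\cong\one$, so every object is a sum of copies of $\one$ and $x$. We have $\End(\one)=k$ and $\End(x)=k\oplus k\gamma$, with $\gamma$ odd and $\gamma^2=1$. Take $x^*=x$. The sign rule gives $(\gamma^*)^2=-1$, so we may choose $s$ with $\gamma^*=s\gamma$.

The space $\Hom(\one,xx)$ has dimension $(1|1)$. The spaces $N=\Hom(x,xx)$ and $N'=\Hom(xx,x)$ have dimension $(2n|2n)$. Placing $\gamma$ on the three legs makes each of $N$ and $N'$ a supermodule over a Clifford algebra with three generators. Such an algebra has one simple supermodule up to even isomorphism. It has dimension $(2|2)$, its even endomorphisms are scalars, and it has an odd automorphism. Therefore
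\[
N=\Sigma\otimes H,\qquad N'=\Sigma'\otimes H',
\]
where $\Sigma$ and $\Sigma'$ are simple, $H$ is an even space of dimension $n$, and composition identifies $H'$ with $H^*$.

For morphisms between powers of $x$, put $\Pi(f)=(-1)^{|f|}f^{**}$. This respects composition and tensor product, and fixes $\gamma$. So it acts on $N$ through an operator on $H$, and on $N'$ through the contragredient operator. By (Q4), the operator on $H$ is a multiple of an operator $P$ with $P^2=1$. Let $n_\pm$ be the multiplicities of the eigenvalues $\pm1$ of $P$, and put $\eta=n_+-n_-$.

\subsection{An action of the braid group}
Let $\widehat V$ be spanned by symbols $[f]_{X,Y}$, linear in $f:XY\to YX$, subject to the relations
\begin{align}
[f(\alpha\otimes1_Y)]_{X,Y}&=(-1)^{|\alpha||f|}[(1_Y\otimes\alpha)f]_{X',Y},\label{ra}\\
[f(1_X\otimes\beta)]_{X,Y}&=(-1)^{|\beta||f|}[(\beta\otimes1_X)f]_{X,Y'}.\label{rb}
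\end{align}
In \eqref{ra} we have $\alpha:X\to X'$ and $f:X'Y\to YX$. In \eqref{rb} we have $\beta:Y\to Y'$ and $f:XY'\to YX$. Let $V$ be the odd part of $\widehat V$. Define
\begin{align*}
T[f]_{X,Y}&=[1_X\otimes f]_{X,XY}=[f\otimes1_X]_{X,YX},\\
R[f]_{X,Y}&=[f\otimes1_Y]_{XY,Y},\\
S[f]_{X,Y}&=[(\ev_Y\otimes1_{XY^*})(1_{Y^*}\otimes f\otimes1_{Y^*})(1_{Y^*X}\otimes\coev_Y)]_{Y^*,X}.
\end{align*}
The two expressions for $T$ agree by \eqref{rb} with $\beta=f$. All three formulas respect the relations. For $T$ and $R$ this follows by moving $\alpha$ or $\beta$ with \eqref{ra} and \eqref{rb}, while $S$ exchanges the two relations.

\begin{lmm}\label{braid}
The operators $S$ and $T$ are invertible, $S^2[f]=[f^*]$, $S^2T=TS^2$, and $(T^{-1}S)^3=S^2$.
\end{lmm}

\begin{proof}
The formula for $S^2$ is the definition of $f^*$, and it shows that $S$ is invertible. Dualizing exchanges the two expressions for $T$, so $S^2$ commutes with $T$.

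Put $\psi=(\ev_Y\otimes1_X)(1_{Y^*}\otimes f):Y^*XY\to X$. Then
\[
SR[f]=[(1_X\otimes\coev_Y)\psi]_{Y^*,XY}.
\]
Applying $T$ and moving $\psi$ by \eqref{rb} gives
\[
TSR[f]=[(\psi\otimes1_{Y^*})(1_{Y^*X}\otimes\coev_Y)]_{Y^*,X}=S[f].
\]
Applying $R$ instead and moving $\psi$ by \eqref{ra} gives
\[
RSR[f]=[1_X\otimes((1_Y\otimes\psi)(\coev_Y\otimes1_{XY}))]_{X,XY}=T[f].
\]
The space $\widehat V$ is finite dimensional by semisimplicity, so $T$ is invertible and $R=S^{-1}T^{-1}S$. Substituting this in $RSR=T$ gives $(T^{-1}S)^3=S^2$.
\end{proof}

By semisimplicity, $\widehat V$ is the direct sum over $X,Y\in\{\one,x\}$ of the spaces $\Hom(XY,YX)$, taken modulo the relations in which $\alpha$ or $\beta$ is $\gamma$. Each such relation divides out the image of an operator of square zero. On $\End(xx)$ this operator is a combination of two anticommuting Clifford generators. Different relations involve different generators, so each of them halves the dimension. We now list the odd part.

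The pair $(\one,\one)$ contributes nothing. The pairs $(x,\one)$ and $(\one,x)$ contribute the lines spanned by $\ell_1=[\gamma]_{x,\one}$ and $\ell_2=[\gamma]_{\one,x}=S\ell_1$.

The endomorphisms of $xx$ which factor through $\one$ form a space of dimension $4$, so they contribute a line. It is spanned by $\ell_3=[(1\otimes\gamma)\coev\circ\ev]$, since $T\ell_3=\ell_1$ by \eqref{rb}.

The endomorphisms which factor through $x$ contribute $N\otimes N'$ modulo three relations, one of which is the tensor product over $\End(x)$. These reduce $\Sigma\otimes\Sigma'$ from dimension $16$ to dimension $2$. The quotient has dimension $(1|1)$, because $\Sigma$ has an odd automorphism. Thus
\[
V=\langle\ell_1,\ell_2,\ell_3\rangle\oplus(H\otimes H').
\]

On $V$ we have $S^4=-\Pi$. Put $\rho=s^{-1}S^2$, so that $\rho^2=\Pi$. Since $\gamma^*=s\gamma$, the operator $\rho$ fixes $\ell_1$, and hence also $\ell_2$ and $\ell_3$. Duality exchanges $N$ and $N'$ compatibly with the Clifford actions, so $\rho$ is a flip of $H\otimes H'$. By Lemma~\ref{flip},
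\begin{equation}\label{trV}
\btr(\rho|_V)=3+t_V,\qquad t_V=\pm\eta.
\end{equation}

\subsection{A subspace fixed by $T$}
Let $\T(X,X')$ be spanned by the classes of morphisms $f:XY\to YX'$, for varying $Y$, modulo \eqref{rb}. These spaces form a supercategory. The composite of $f$ with $f':X'Y'\to Y'X''$ is $(1_Y\otimes f')(f\otimes1_{Y'})$. Taking $Y=\one$, we regard $\gamma$ as an element of $\T(x,x)$. Then $\widehat V$ is the sum of $\T(\one,\one)$ and of $\T(x,x)$ modulo supercommutators with $\gamma$.

The classes $\theta_X=[1_{XX}]$, with $Y=X$, form a natural endomorphism of the identity of $\T$, again by \eqref{rb}. The operator $T$ is composition with $\theta$, and $\theta_\one=1$. Let $\mathcal E$ be the algebra of even elements of $\T(x,x)$ which commute with $\gamma$. Then
\[
V=k\ell_2\oplus\gamma\mathcal E,
\]
where $\ell_1$ corresponds to $1\in\mathcal E$, and $T$ multiplies by the central element $\theta_x\in \mathcal E$.

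Let $\mathcal I\subset\T(x,x)$ be the ideal spanned by the morphisms which factor through $\one$, and put
\[
W=k\ell_2\oplus\gamma(\mathcal E\cap\mathcal I).
\]
Then $T$ fixes $W$ pointwise. Duality is a contravariant functor on $\T$, so $W$ is stable under $S^2$. As $V/W$ is a quotient algebra of $\mathcal E$, we note:
\begin{equation}\label{cyclic}
\text{a polynomial in $T$ which kills $\ell_1+W$ kills all of $V/W$.}
\end{equation}

\begin{lmm}\label{block}
Let $M$ be the even part of $\T(\one,x)$. There is an isomorphism $M\cong H$ under which $\Pi$ acts as a multiple of $P$. The even part of $\mathcal I$ is isomorphic to $\End(M)$. Under this isomorphism, conjugation by $\gamma$ is conjugation by an operator $j$ which commutes with $P$ and satisfies $j^2=1$.
\end{lmm}

\begin{proof}
The algebra $\T(\one,\one)$ has basis $1$ and $J=\ell_2$. In it, the class of an even endomorphism of $Y$ is its supertrace on $\Hom(\one,Y)$. The operator $\gamma\otimes\gamma$ anticommutes with $\gamma\otimes1$, so it acts by opposite nonzero scalars on the even and odd lines of $\Hom(\one,xx)$. Hence $J^2$ is a nonzero scalar.

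The space $\T(\one,x)$ is $N$ modulo one relation. It is therefore the tensor product of $H$ with a space of dimension $(1|1)$, which gives the first claim. Similarly $\T(x,\one)$ has dimension $(n|n)$.

For $a\in N$ and $a'\in N'$ put
\[
\langle a,a'\rangle=\ev\circ(1\otimes a')(a\otimes1)\circ\coev.
\]
This is a perfect pairing, by rigidity and semisimplicity. Suppose $a$ and $a'$ have the same parity. Their composite in $\T(\one,\one)$ is a supertrace with two terms, coming from $\coev$ and $(\gamma\otimes1)\coev$. Up to a nonzero factor it equals
\[
\langle a+\mu(\gamma\otimes1)a\gamma,\ a'\rangle,
\]
where the scalar $\mu\ne 0$ depends only on the parity. The operator $a\mapsto(\gamma\otimes1)a\gamma$ is, up to sign, a product of two Clifford generators. On each parity component of $N$ it has two opposite eigenvalues of equal multiplicity. So the displayed pairing has rank at least $n$ on each component.

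It follows that composition identifies $\T(x,\one)$ with the dual of the free $\T(\one,\one)$-module $\T(\one,x)$. Hence $\mathcal I$ maps isomorphically onto the endomorphism algebra of this module. The even part of that algebra is $\End(M)$. Conjugation by $\gamma$ becomes conjugation by $a\mapsto\gamma aJ$. This operator has scalar square, and it commutes with $\Pi$ because $\Pi$ fixes $\gamma$ and $J$. We take $j$ to be a suitable multiple of it.
\end{proof}

Thus $\mathcal E\cap\mathcal I$ is the centralizer of $j$ in $\End(M)$. On it, $\rho$ is the restriction of the anti-automorphism $*$ of $\End(M)$. This anti-automorphism commutes with $\Ad j$ and has square $\Ad P$. Lemma~\ref{flip} applies both to $*$ and to $*\circ\Ad j$. Averaging their Brauer traces gives
\begin{equation}\label{trW}
\btr(\rho|_W)=1+t_W,\qquad t_W\in\{0,\pm\eta\}.
\end{equation}

\subsection{Counting dimensions}
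Let $V^\lambda$ and $W^\lambda$ be the eigenspaces of $S^2$ in $V$ and $W$, and put $\Delta(\lambda)=\dim V^\lambda-2\dim W^\lambda$. Lemma~\ref{half} applies to $V^\lambda$ for $\lambda=s,-s,-1$. Note that $\ell_1\in V^s$.

Let $\delta_\pm$ be the Brauer trace of $j$ on the $\pm1$ eigenspace of $P$. The eigenspaces of $\Pi$ have the following dimensions.
\[
\begin{array}{c|cc}
&\Pi=1&\Pi=-1\\ \hline
V&3+n_+^2+n_-^2&2n_+n_-\\[2pt]
W&1+\frac12(n_+^2+n_-^2+\delta_+^2+\delta_-^2)&n_+n_-+\delta_+\delta_-
\end{array}
\]
Where $\Pi=1$, the eigenvalues of $S^2$ are $\pm s$. Where $\Pi=-1$ they are $\pm1$, and these have equal multiplicities because the traces \eqref{trV} and \eqref{trW} are real. Hence
\begin{gather}
\Delta(s)+\Delta(-s)=1-\delta_+^2-\delta_-^2,\qquad \Delta(s)-\Delta(-s)=1+t_V-2t_W,\label{def}\\
\dim V^{-s}=\tfrac12(n_+^2+n_-^2-t_V),\qquad \dim V^{-1}=n_+n_-,\label{dims}
\end{gather}
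and $\Delta(-1)=-\delta_+\delta_-$. Since $\Delta(\pm s)\ge0$, we obtain $\Delta(s)+\Delta(-s)\le1$ and $\delta_+\delta_-=0$. In particular $\Delta(-1)=0$.

Suppose that $\Delta(s)=1$. Then $\Delta(-s)=0$, and \eqref{def} gives $t_V=2t_W$, which forces $\eta=0$. By \eqref{dims}, both $V^{-s}$ and $V^{-1}$ are nonzero. So by Lemma~\ref{half}(ii), $T$ has eigenvalues $\mu_1$ and $\mu_2$ on $V/W$ with $\mu_1^3=s$ and $\mu_2^3=1$. By \eqref{cyclic}, both occur on $V^s/W^s$. On that space $T^3+s$ has rank at most two, so every remaining eigenvalue has cube $-s$. Hence $(\det T|_{V^s})^6=\pm1$. But $\dim V^s$ is odd, which contradicts Lemma~\ref{half}(iii).

Therefore $\Delta(s)=0$. By Lemma~\ref{half}(ii) and \eqref{cyclic},
\begin{equation}\label{cube}
T^3=-s\quad\text{on all of }V/W.
\end{equation}
Then $(\det T|_{V^{-s}})^6=\pm1$, so $\dim V^{-s}$ is even by Lemma~\ref{half}(iii). Hence $\Delta(-s)=0$.

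Lemma~\ref{half}(ii) now gives $T^3=s$ on $V^{-s}/W^{-s}$, and $T^3=1$ on $V^{-1}/W^{-1}$. By \eqref{cube} both quotients vanish. Since $\Delta(-s)=\Delta(-1)=0$, it follows that $V^{-s}=V^{-1}=0$. By \eqref{dims} we get $n_+n_-=0$, so $t_V=\pm n$, and then $n^2=\pm n$. Thus $n=1$, and part~\ref{p3}(b) is proved.

\section{Proof of Theorem~\ref{main} parts~\ref{p3}(c) and~\ref{p4}: lifting}\label{lift}

Let $\C$ have rules $R_m$. By Lemma~\ref{sign} we may assume that $p\ne2$ and that $m$ is even. If $\dim\C\ne0$, then (Q1) lets us pass to characteristic zero, where $m\le2$ by (Q3) and (Q2).

Suppose that $\dim\C=0$, so that $p>0$. We argue as Gelaki does in rank two \cite[Theorem 7.1]{Ge}. Let $\tilde x\in\widetilde\C$ be a lift of $x$, of dimension $d$. The lift of $y$ contained in $\tilde x\otimes\tilde x^*$ fixes $\tilde x$, so it has dimension $1$. Hence $d^2=2+2ad$ for an integer $a$ with $|a|\le m/2$. From $0=\dim\C=2+d^2$ we get $ad=-2$, and then $a^2=-2$ in $k$. So $p$ divides $a^2+2$. This forces $p\equiv1,3\pmod8$ and $p\le m^2/4+2$, which proves part~\ref{p3}(c).

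\begin{lmm}\label{sep}
If $p=2$ or $p=5$, every pivotal fusion category of rank three has nonzero global dimension.
\end{lmm}

\begin{proof}
By \cite[Section 3.1]{O}, the Grothendieck ring $K$ is commutative, and either the category is pointed or its simple objects are self-dual. In the pointed case the global dimension is $3$. In the other case, let $\chi:K\otimes k\to k$ be the dimension character and put $z=\sum\chi(X)X$, summed over the simple objects. Then $Yz=\chi(Y)z$ for all $Y$, and $z^2=(\dim\C)z$.

Suppose that $\dim\C=0$. Then the local factor of $K\otimes k$ at $\chi$ has dimension at least two. As $K$ has rank three, no other character has this property. So $\chi$ is fixed by the Frobenius automorphism, and takes its values in $\mathbb F_p$. Simple objects have nonzero dimension, so $1+a^2+b^2=0$ for some $a,b\in\mathbb F_p^\times$. This is impossible when $p=2$ or $p=5$.
\end{proof}

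Let $p=2$ or $p=5$. By Lemma~\ref{sep} and (Q1), each pivotal fusion category of rank three lifts to characteristic zero. The lift is pivotal, because the isomorphic functors $**$ and $\mathrm{Id}$ have isomorphic lifts. Inequivalent categories have inequivalent lifts. So only the fusion rules in (Q2) occur, and each has at most as many realizations as over $\mathbb C$.

There are three pointed categories, since $H^3(\Z/3,k^\times)\cong\Z/3$ and inversion acts trivially on this group. The even parts of quantum $\mathfrak{sl}_2$ at the primitive seventh roots of unity in $k$ exist, because the quantum integers $[1],\dots,[6]$ are invertible. They give three categories, distinguished by the dimension $[3]$ of a generating object. By parts~\ref{p1} and~\ref{p2}, the rules $R_0$, $R_1$ and $R_2$ contribute no categories if $p=2$, and $2+3+4$ categories if $p=5$. The totals are $6$ and $15$.

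\appendix
\section{Associativity matrices}\label{app}

Let $p\ne2$, and choose $b,c\in k$ with $b^2+1=c^2-c+1=0$. The corresponding category with rules $R_2$ has $a^x_{y,x,y}=a^y_{x,y,x}=-1$, and all its other scalar associativities equal $1$. The matrices $A$, $B$, $F$ and $D$ are those of Section~\ref{tensor}, and $E=DF$. The matrix $\Phi$ is given by \eqref{Phi}. The parameters are
\begin{gather*}
d=\frac{c(1+b)}2,\qquad \phi=\frac{b(1-2c)-1}2,\qquad u=1,\\
w=\frac{\phi}{2c},\qquad r=\frac{c(1-b)\phi}2,\qquad t=-\frac\phi c-r.
\end{gather*}
In characteristic $3$ we have $c=-1$, $d=1+b$ and
\[
\Phi=\begin{bmatrix}
1&1&-b&1&1&-b\\
1&-1&-b&1&-1&b\\
1&1&-1-b&b&1-b&1\\
1&1&1&1-b&b&-1-b\\
1&-1&-1-b&b&b-1&-1\\
-1&1&-1&b-1&b&-1-b
\end{bmatrix}.
\]
Here $\dim x=1/\phi=1$, so the global dimension is $3=0$.

\end{document}
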